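# The centre of a higher-rank graph algebra: structure and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark, Martín Barquero, Martín González and Siles Molina determined the centre of the Leavitt path algebra of an arbitrary graph. We determine the centre of the Kumjian–Pask algebra of an arbitrary finitely aligned $k$-graph over any commutative unital ring; their theorem is the case $k=1$. The centre is a direct sum of Laurent polynomial rings in at most $k$ variables, and we describe the summands and a basis in terms of the graph. Over $\mathbb C$ its closure is the centre of the $C^*$-algebra. In contrast with rank one, triviality of the centre is undecidable, already for finite 2-graphs with one vertex. So are aperiodicity, simplicity, and isomorphism of the $C^*$-algebras.

## 1. Introduction

### Previous results

Clark, Martín Barquero, Martín González and Siles Molina [CMMS, Theorems 3.6 and 3.11] gave a basis of the centre of $L_R(E)$ for every graph $E$ and commutative unital ring $R$. This extended the row-finite case [CMMSS]. Their proof starts, as ours does, from Steinberg's description of the centre of a groupoid algebra by class functions [St, Proposition 4.13].

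In higher rank, the best results we know concern row-finite $k$-graphs without sources.

- Brown and an Huef [BH] showed that the centre of the Kumjian–Pask algebra of a cofinal graph is $0$ if there are infinitely many vertices, and is $R$ if there are finitely many and the graph is aperiodic. They also classified the commutative Kumjian–Pask algebras.
- Davidson and Yang [DY1, DY2] treated the $C^*$-algebras of one-vertex graphs. An Huef, Laca, Raeburn and Sims [HLRS, Proposition 6.1] constructed central unitaries from the periods of a finite strongly connected graph. Yang [Ya, Corollary 6.4] computed the centre of the $C^*$-algebra for a class of finite cofinal graphs.

The centre of the $C^*$-algebra of a finite 1-graph was found in [AA].

We assume only finite alignment, which is needed to define the algebra.

### Conventions

A *$k$-graph* is a small category $\Lambda$, not necessarily countable, with a functor $d:\Lambda\to\mathbb N^k$ having the unique factorisation property [KP1]. The product $\lambda\mu$ is defined when $s(\lambda)=r(\mu)$; this is opposite to the convention of [CMMS]. We put $\Lambda^n=d^{-1}(n)$, and write $v\Lambda$, $\Lambda^nH$, etc. for sets of paths with prescribed ranges or sources. *Edges of colour $i$* are paths whose degree is the $i$th unit vector. Write $\mathbf 1=(1,\dots,1)$ and $n^\pm=(\pm n)\vee 0$.

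If $\lambda\in\mu\Lambda$, then $\mu$ is a *prefix* of $\lambda$ and $\lambda$ *extends* $\mu$. Paths $\mu,\nu$ are *compatible* if they have a common extension; otherwise we write $\mu\perp\nu$. Let $\operatorname{MCE}(\mu,\nu)$ be the set of common extensions of degree $d(\mu)\vee d(\nu)$. Throughout, $\Lambda$ is *finitely aligned*, meaning that all these sets are finite. Every 1-graph is finitely aligned.

For $F\subseteq v\Lambda$ put
$$F^\perp=\{\alpha\in v\Lambda:\alpha\perp f\text{ for all }f\in F\}.$$
The set $F$ is *exhaustive* if $F^\perp=\emptyset$.

Let $R\ne0$ be a commutative unital ring. The Kumjian–Pask algebra $\mathrm{KP}_R(\Lambda)$ [ACHR, CP] has generators $s_\lambda,s_\lambda^*$ of degrees $\pm d(\lambda)$. The elements $s_v=s_v^*$ are orthogonal idempotents, and
$$s_\lambda s_\mu=s_{\lambda\mu},\quad s_\mu^*s_\lambda^*=s_{\lambda\mu}^*\quad(s(\lambda)=r(\mu)),\qquad s_\lambda^*s_\mu=\sum_{\lambda\rho=\mu\tau\in \operatorname{MCE}(\lambda,\mu)}s_\rho s_\tau^*.$$
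For finite $F\subseteq v\Lambda$ put $q_F=s_v\prod_{f\in F}(s_v-s_fs_f^*)$. The last defining relation is $q_F=0$ for exhaustive $F$. For $k=1$ these algebras are exactly the Leavitt path algebras. We denote centres by $\mathcal Z$.

### New results

A *cycle at $v$* is any $c\in v\Lambda v$, **including the trivial cycle** $c=v$. Let $c^\infty$ be the possibly infinite path whose prefixes are the prefixes of the powers of $c$. A *transverse set* for $c$ is a finite, possibly empty, set of edges in $v\Lambda$ whose colours do not occur in $c$.

**Definition 1.1.**

1. A cycle is a *boundary cycle* if none of its transverse sets is exhaustive.
2. Write $c\to c'$ if, for every transverse set $F$ for $c$, there is $\alpha\in r(c)\Lambda r(c')$ such that $\alpha c'^\infty$ has no prefix in $F$.
3. A *component* $\mathcal C$ is a class of the equivalence relation generated by $\to$ on the boundary cycles. Put
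$$T(\mathcal C)=\{v\in\Lambda^0: v\Lambda r(c)\neq\emptyset\text{ for some }c\in\mathcal C\}.$$
4. A component $\mathcal C$ is a *block* if $T(\mathcal C)$ is finite and every $c\in\mathcal C$ has a transverse set $F$ with $s(F^\perp)\subseteq T(\mathcal C)$.
5. For a boundary cycle $c$ at $v$, let $\operatorname{Per}(c)$ consist of the vectors $d(c^t)-d(\nu)$, where $t\ge0$ and $\nu\in v\Lambda v$ have this property: for some transverse set $F$, the paths $c^t\alpha$ and $\nu\alpha$ are compatible for all $\alpha\in F^\perp$. Put $\operatorname{Per}(\mathcal C)=\bigcap_{c\in\mathcal C}\operatorname{Per}(c)$.

**Theorem A.** *Let $\Lambda$ be any finitely aligned $k$-graph. For each block $\mathcal C$, the set $\operatorname{Per}(\mathcal C)$ is a subgroup of $\mathbb Z^k$. The centre of $\mathrm{KP}_R(\Lambda)$ has an $R$-basis $\{z_{\mathcal C,n}\}$, indexed by the blocks $\mathcal C$ and the $n\in\operatorname{Per}(\mathcal C)$, with*
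$$\deg z_{\mathcal C,n}=n,\qquad z_{\mathcal C,m}\,z_{\mathcal C',n}=\delta_{\mathcal C,\mathcal C'}\,z_{\mathcal C,m+n}.$$
*Thus, as graded algebras,*
$$\mathcal Z(\mathrm{KP}_R(\Lambda))\cong\bigoplus_{\mathcal C\text{ a block}}R[\operatorname{Per}(\mathcal C)].$$

Proposition 5.3 expresses $z_{\mathcal C,n}$ in the generators. In the most studied case there is a closed formula.

**Corollary B.** *Suppose that $\Lambda$ is row-finite without sources, that is, $0<|v\Lambda^n|<\infty$ for all $v,n$. Then the boundary cycles are those with $d(c)\geq\mathbf 1$, and for these $c\to c'$ means $r(c)\Lambda r(c')\ne\emptyset$. For a component $\mathcal C$ put $H=\bigcup_{c\in\mathcal C}s(r(c)\Lambda)$. It is a block if and only if $T(\mathcal C)$ is finite and contains $H$. In that case, $n\in\operatorname{Per}(\mathcal C)$ if and only if*
$$\lambda(n^+,n^++\mathbf 1)=\lambda(n^-,n^-+\mathbf 1)\quad\text{for all }\lambda\in H\Lambda^{n^++n^-+\mathbf 1}.\tag{1}$$
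*For such $n$, with $p=|T(\mathcal C)|\mathbf 1+n^++n^-$,*
$$z_{\mathcal C,n}=\sum_{\mu\in\Lambda^pH}s_\mu s_{\bar\mu}^*,\qquad \bar\mu=\mu(0,p-n^+)\,\mu(p-n^-,p).$$

**Theorem C.** *For every countable finitely aligned $k$-graph, $\mathcal Z(C^*(\Lambda))$ is the closure of $\mathcal Z(\mathrm{KP}_{\mathbb C}(\Lambda))$. It is the $c_0$-direct sum, over the blocks, of the algebras $C(\mathbb T^{\operatorname{rank}\operatorname{Per}(\mathcal C)})$.*

Theorem 4.1 gives similar decompositions for twisted algebras and for every locally closed invariant subset of the path space.

For a finite 1-graph, [CMMS] makes the centre computable. This fails in rank two. Let $Q$ be a set with $2\le m<\infty$ elements and let $\theta$ be a permutation of $Q\times Q$. Let $\Lambda_\theta$ be the one-vertex 2-graph with edges $e_a$ of colour 1 and $f_a$ of colour 2, for $a\in Q$, and with
$$e_af_b=f_{a'}e_{b'}\quad\text{when }\theta(a,b)=(a',b').$$
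Every $\theta$ defines a 2-graph [KP1, §6].

**Theorem D.** *Fix $R$ and a field $\mathbb F$. The following conditions are equivalent, and no algorithm with input $(Q,\theta)$ decides whether they hold:*

1. *$\mathcal Z(\mathrm{KP}_R(\Lambda_\theta))=R1$;*
2. *$\Lambda_\theta$ is aperiodic;*
3. *$\mathrm{KP}_{\mathbb F}(\Lambda_\theta)$ is simple;*
4. *$C^*(\Lambda_\theta)$ is simple;*
5. *$C^*(\Lambda_\theta)\cong\mathcal O_m\otimes\mathcal O_m$.*

*When they fail, the period group is $\mathbb Z(\ell,-\ell)$ for some $\ell\geq 1$, and no computable function of $m$ bounds $\ell$.*

Davidson and Yang [DY1, §3] asked whether some combinatorial condition on $\theta$ is equivalent to periodicity. Theorem D shows that no algorithmically checkable condition is.

## 2. Paths and groupoids

This section recalls the groupoid model [FMY, Ye, CP], with enough detail to cover uncountable graphs.

Let $W$ be the set of all finite and infinite paths $x$, of degree $d(x)\in(\mathbb N\cup\{\infty\})^k$. We write $x(p,q)$ for segments, $x(p)$ for vertices, and $\sigma^px$ for shifts.

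Identify a path with its set of finite prefixes. Then $W$ consists of the nonempty prefix-closed subsets of $\Lambda$ that meet $\operatorname{MCE}(\mu,\nu)$ whenever they contain $\mu$ and $\nu$. By finite alignment, $W\cup\{\emptyset\}$ is closed in $\{0,1\}^\Lambda$. So $W$ is locally compact Hausdorff, and $r:W\to\Lambda^0$ is locally constant.

Let $W(\lambda)$ be the set of paths with prefix $\lambda$. For finite $F\subseteq s(\lambda)\Lambda$ put
$$W(\lambda\setminus F)=W(\lambda)\setminus\bigcup_{f\in F}W(\lambda f).$$
We have $W(\lambda)\cap W(\mu)=\bigsqcup_{\tau\in\operatorname{MCE}(\lambda,\mu)}W(\tau)$. Hence the sets $W(\lambda\setminus F)$ form a basis of compact open sets, and every compact open set is a finite disjoint union of them. The map $x\mapsto\lambda x$ is a homeomorphism $W(s(\lambda))\to W(\lambda)$.

The path groupoid
$$\mathcal G=\{(\mu x,d(\mu)-d(\nu),\nu x):s(\mu)=s(\nu)=r(x)\}$$
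is Hausdorff and ample, with unit space $W$. A basis consists of the bisections
$$B(\mu,\nu,V)=\{(\mu x,d(\mu)-d(\nu),\nu x):x\in V\},$$
where $V\subseteq W(s(\mu))$ is compact open. A set $Y\subseteq W$ is *invariant* if $x\in Y\Leftrightarrow\lambda x\in Y$ whenever $\lambda x$ is defined. Closures and interiors of invariant sets are invariant.

Let $X$ be the closure of the set of paths that are maximal under inclusion. Put $Z(\lambda)=X\cap W(\lambda)$ and $Z(\lambda\setminus F)=X\cap W(\lambda\setminus F)$.

**Lemma 2.1.** *Let $F\subseteq v\Lambda$ be finite.*

(a) *$X$ is invariant, and every $Z(\lambda)$ is nonempty.*

(b) *For $\alpha\in v\Lambda$, we have $Z(\alpha)\subseteq Z(v\setminus F)$ if and only if $\alpha\in F^\perp$. Moreover, $Z(v\setminus F)\neq\emptyset$ if and only if $F^\perp\neq\emptyset$.*

(c) *If an open set $V\subseteq X$ meets $Z(\lambda)$, then $Z(\beta)\subseteq V$ for some extension $\beta$ of $\lambda$.*

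(d) *Let $\mu,\nu\in\Lambda v$. Then $\mu y=\nu y$ for all $y\in Z(v\setminus F)$ if and only if $\mu\alpha$ and $\nu\alpha$ are compatible for all $\alpha\in F^\perp$.*

*Proof.* (a) A path $x$ is maximal if and only if $\lambda x$ is. By Zorn's lemma, every path is contained in a maximal one.

(b) By (a), $Z(\alpha)\cap Z(f)=\emptyset$ exactly when $\alpha\perp f$. This gives the first assertion and one direction of the second.

If $Z(v\setminus F)$ is nonempty, it contains a maximal path $x$. Suppose some $f\in F$ were compatible with every prefix $\mu$ of $x$. The compact sets $W(\mu)\cap W(f)$ would then have a common point, contradicting maximality. Since $F$ is finite, some prefix of $x$ lies in $F^\perp$.

(c) The set $V\cap Z(\lambda)$ contains a nonempty basic set, hence some $Z(\beta')$ by (a) and (b). Take a common extension of $\beta'$ and $\lambda$.

(d) For the forward implication, take $y\in Z(\alpha)$. Conversely, if $\mu y\neq\nu y$, then $y$ has an open neighbourhood $V\subseteq Z(v\setminus F)$ with $\mu V\cap\nu V=\emptyset$. Choose $Z(\alpha)\subseteq V$. Then $\alpha\in F^\perp$ and $\mu\alpha\perp\nu\alpha$. ∎

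By (b), a path lies in $X$ exactly when it lies in no $W(\lambda\setminus F)$ with $F$ exhaustive. So $X$ is the usual boundary-path space.

Write $A_R(G)$ for the Steinberg algebra of locally constant, compactly supported functions $G\to R$. There is a graded isomorphism
$$\mathrm{KP}_R(\Lambda)\cong A_R(\mathcal G|_X),\qquad s_\mu q_Fs_\nu^*\mapsto 1_{B(\mu,\nu,Z(s(\mu)\setminus F))}.\tag{2}$$
For countable $\Lambda$ this is [CP, Proposition 5.4]. In general, the same formula defines a homomorphism; Lemma 2.1(b) gives the relation $q_F=0$. It is onto because every compact open subset of $\mathcal G|_X$ is a finite disjoint union of the displayed bisections.

For injectivity, note that any given element involves only paths in some countable sub-$k$-graph $\Lambda'$. We may take $\Lambda'$ to be closed under factors and MCE, and to meet $F^\perp$ for every finite $F\subseteq v\Lambda'$ that is not exhaustive in $\Lambda$. There is then a canonical map $\mathrm{KP}_R(\Lambda')\to\mathrm{KP}_R(\Lambda)$. Its composite with (2) is graded and kills no $bs_v$ with $0\ne b\in R$. By the graded uniqueness theorem [CP, Theorem 4.1], this composite is injective.

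## 3. Compact invariant sets are governed by cycles

**Lemma 3.1.** *Let $x\in W$ and $J=\{j:d(x)_j<\infty\}$. Let $(\lambda_t)$ be prefixes of $x$ with $d(\lambda_t)_j=d(x)_j$ for $j\in J$ and $d(\lambda_t)_i\to\infty$ for $i\notin J$. Every neighbourhood of $x$ contains, for all large $t$, a neighbourhood $W(\lambda_t\setminus F)$ of $x$, where $F$ is a finite set of edges with colours in $J$.*

*In particular, $\lambda_ty_t\to x$ whenever the paths $y_t\in W(s(\lambda_t))$ use no colour in $J$.*

*Proof.* We may assume that the neighbourhood is specified by finitely many prefixes and finitely many non-prefixes of $x$. For large $t$, the path $\lambda_t$ extends the given prefixes, and $d(\mu)_i\le d(\lambda_t)_i$ for all $i\notin J$ and all the given non-prefixes $\mu$.

Each element of $\operatorname{MCE}(\lambda_t,\mu)$ then has the form $\lambda_t\rho$, where $\rho$ uses only colours in $J$. The path $\rho$ is nontrivial, since $\mu$ is not a prefix of $x$. Form $F$ by choosing one edge that is a prefix of each such $\rho$. ∎

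For a cycle $c$, it follows that the sets $W(c^t\setminus F)$, with $F$ transverse, form a neighbourhood basis at $c^\infty$. The orbit of $c^\infty$ is $\{\alpha c^\infty:\alpha\in\Lambda r(c)\}$. Denote its closure by $K_c$. Using invariance and Lemma 2.1(b), we obtain
$$c\text{ is a boundary cycle}\iff c^\infty\in X,\qquad\quad c\to c'\iff c^\infty\in K_{c'}.\tag{3}$$

The next proposition replaces the classification of open invariant sets used in [CMMS].

**Proposition 3.2.** *Let $K\subseteq W$ be compact and invariant. The orbit closure of each point of $K$ equals $K_c$ for some cycle $c$, and at most $2^k|r(K)|<\infty$ orbit closures occur. Consequently:*

(a) *if $K\neq\emptyset$, then $K$ contains some $c^\infty$;*

(b) *$K$ has only finitely many closed invariant subsets;*

(c) *a continuous invariant map from $K$ to a Hausdorff space takes finitely many values.*

*Proof.* The set $r(K)$ is finite by compactness. By invariance, it contains every vertex of every $x\in K$.

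Fix $x\in K$ and let $J$ be as in Lemma 3.1. Let $q(t)$ have coordinates $d(x)_j$ for $j\in J$ and $t$ elsewhere. Some vertex $v$ equals $x(q(t_l))$ for an infinite sequence $t_1<t_2<\cdots$. Then $c=x(q(t_1),q(t_2))$ is a cycle at $v$ whose colours are exactly those outside $J$. Lemma 3.1 gives, as $l\to\infty$,
$$x(0,q(t_l))\,c^\infty\to x,\qquad c^l\,\sigma^{q(t_1)}x\to c^\infty.$$
Hence the orbit closure of $x$ is $K_c$.

If $c$ and $c'$ have the same base and the same colours, then $c^lc'^\infty\to c^\infty$ and $c'^lc^\infty\to c'^\infty$. So $K_c=K_{c'}$, which gives the bound.

Finally, closed invariant sets are unions of orbit closures, and continuous invariant maps are constant on orbit closures. ∎

## 4. Centres of the groupoid algebras

Let $Y\subseteq W$ be locally closed and invariant, and put $G=\mathcal G|_Y$. An *atom* is a minimal nonempty compact open invariant subset of $Y$. Distinct atoms are disjoint. By Proposition 3.2(b), every compact open invariant subset of $Y$ is a finite union of atoms.

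Let $G_n$ be the clopen set of elements of degree $n$. Let $I$ be the interior in $G$ of the isotropy $\{\gamma:r(\gamma)=s(\gamma)\}$, and put
$$Y_n=\{x\in Y:(x,n,x)\in I\}.$$
The set $I$ is an open subgroupoid containing $Y$, and it is stable under conjugation by open bisections. Hence each $Y_n$ is open and invariant, and for an atom $U$ the set
$$P(U)=\{n\in\mathbb Z^k:U\subseteq Y_n\}$$
is a group. The range map $I\cap G_n\to Y_n$ is a continuous open bijection. Therefore, for $n\in P(U)$, the set
$$U_n=\{(x,n,x):x\in U\}$$
is a compact open bisection.

We also allow a normalised continuous 2-cocycle $\omega$ on $G$, with values in the discrete group $R^\times$ or in $\mathbb T$. It defines the algebra $A_R(G,\omega)$ or $C^*_r(G,\omega)$, respectively, with product
$$(ab)(\gamma)=\sum_{\alpha\beta=\gamma}\omega(\alpha,\beta)a(\alpha)b(\beta).$$
Consider the following equation for a function $f$:
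$$\omega((x,n,x),\gamma)\,f(x)=\omega(\gamma,(y,n,y))\,f(y),\qquad \gamma=(x,l,y).\tag{4}$$
Let $P_\omega(U)$ be the set of $n\in P(U)$ for which (4) holds on $G|_U$ for some continuous $f:U\to R^\times$, respectively $f:U\to\mathbb T$. If $\omega=1$, then $P_\omega(U)=P(U)$.

**Theorem 4.1.** *In each statement, $U$ ranges over the atoms of $Y$.*

(a) *The functions $1_{U_n}$, for $n\in P(U)$, form a basis of $\mathcal Z(A_R(G))$. Thus $\mathcal Z(A_R(G))\cong\bigoplus_UR[P(U)]$.*

(b) *If $R$ is an integral domain, then each $P_\omega(U)$ is a group and $\mathcal Z(A_R(G,\omega))\cong\bigoplus_UR[P_\omega(U)]$.*

(c) *If $\Lambda$ is countable and $\omega$ is $\mathbb T$-valued, then each $P_\omega(U)$ is a group and $\mathcal Z(C_r^*(G,\omega))$ is the $c_0$-direct sum of the algebras $C(\widehat{P_\omega(U)})$. For $\omega=1$, it is the closed span of the $1_{U_n}$.*

*Proof.* We regard elements of $C_r^*(G,\omega)$ as functions in $C_0(G)$. This identification is injective, and products and adjoints are given by the usual formulas [Re, Proposition II.4.2].

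*Step 1: homogeneous central elements.* In (a) and (b), the homogeneous components of a central element are central. In (c), the Fourier components of a central element under the gauge action of $\mathbb T^k$ are central, and the element lies in their closed span by Fejér's theorem. So it suffices to consider $a$ supported in a single $G_n$.

Suppose $a$ is central. Commuting with $1_V$, for all compact open $V\subseteq Y$, forces $a$ to vanish off the isotropy. Since $\{a\ne0\}$ is open, $a$ vanishes off $I$.

For any $a$ vanishing off $I\cap G_n$, put $f(x)=a(x,n,x)$ on $Y_n$ and $f=0$ elsewhere. Let $B$ be a compact open bisection. Both $a1_B$ and $1_Ba$ vanish except at points $(x,l+n,y)$ with $\gamma=(x,l,y)\in B$ and $x,y\in Y_n$. Their values there are the two sides of (4). The functions $1_B$ span the algebra, densely in (c). Thus $a$ is central if and only if (4) holds on $G|_{Y_n}$.

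*Step 2: proof of (a).* Here (4) says that $f$ is invariant. Its finitely many nonzero level sets are then compact open invariant subsets of $Y_n$. Each is a finite union of atoms $U$ with $n\in P(U)$. So the functions $1_{U_n}$ are central and span the centre. They are independent because their supports are disjoint, and $1_{U_m}1_{U'_n}=\delta_{U,U'}1_{U_{m+n}}$.

*Step 3: spanning elements in (b) and (c).* The quotient of two continuous solutions of (4) on an atom $U$, with values in $R^\times$ or $\mathbb T$, is continuous and invariant. By Proposition 3.2(c) its level sets are clopen, so it is constant. Hence each $n\in P_\omega(U)$ gives a central element $u_{U,n}$ supported on $U_n$, unique up to a scalar in $R^\times$ or $\mathbb T$. We show that these elements span the centre, densely in (c).

In (b), equation (4) shows that for $0\neq b\in R$ the compact open set $\{x:f(x)\in R^\times b\}$ is invariant. So the support of $f$ is a finite union of atoms, on each of which $f=bg$ with $b\ne0$ and $g$ unit-valued. Cancelling $b$ shows that $g$ satisfies (4). Thus $a$ is a linear combination of the $u_{U,n}$.

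In (c), equation (4) shows that $|f|$ is invariant. For $t>0$, the set $\{|f|>t\}=r(\{|a|>t\})$ is open and $\{|f|\ge t\}=r(\{|a|\geq t\})$ is compact. Hence $|f|\in C_0(Y)$.

By Proposition 3.2(c), $|f|$ takes finitely many values on each set $\{|f|\ge t\}$. Its nonzero level sets are therefore compact, open and invariant. So $K=\{|f|\ge t\}$ is a finite union of atoms on which $|f|$ is constant, and $a1_K$ is a linear combination of the $u_{U,n}$. Moreover,
$$(a-a1_K)^*(a-a1_K)=|f|^2\,1_{Y\setminus K}\in C_0(Y).$$
Hence $\|a-a1_K\|\le t$, and $t>0$ was arbitrary.

*Step 4: the algebra structure.* Each $u_{U,n}$ is invertible in the corner with identity $1_U$, and is unitary there in (c). Products and inverses of these elements are central and take values in $R^\times$, or $\mathbb T$, on the corresponding bisections. So $P_\omega(U)$ is a group. It is free abelian, so by choosing the $u_{U,n}$ on a basis we can make $n\mapsto u_{U,n}$ multiplicative. This proves (b).

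In (c), we obtain a surjection
$$C(\widehat{P_\omega(U)})\to1_U\,\mathcal Z(C^*_r(G,\omega)).$$
It is nonzero and equivariant for $\mathbb T^k$, which acts transitively on $\widehat{P_\omega(U)}$. Hence it is injective. The projections $1_U$ are orthogonal, so (c) follows. ∎

## 5. Blocks, periods and the basis

From now on $Y=X$. For a component $\mathcal C$ put $U_{\mathcal C}=\bigcup_{c\in\mathcal C}K_c$. Since $r$ is locally constant, $r(U_{\mathcal C})=T(\mathcal C)$.

**Proposition 5.1.** *The map $\mathcal C\mapsto U_{\mathcal C}$ is a bijection from the blocks to the atoms of $X$. For a block $\mathcal C$, we have $c^\infty\in U_{\mathcal C}$ if and only if $c\in\mathcal C$.*

*Proof.* We begin with three observations about a component $\mathcal C$.

(i) *A clopen invariant set $V\subseteq X$ containing $c^\infty$ for one $c\in\mathcal C$ contains $U_{\mathcal C}$.* Indeed, $1_V$ is constant on orbit closures, so this follows from (3).

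(ii) *Suppose $T(\mathcal C)$ is finite. Then $U_{\mathcal C}$ is compact, and every boundary cycle $c'$ with $K_{c'}\cap U_{\mathcal C}\ne\emptyset$ belongs to $\mathcal C$.*

Each $K_c$, for $c\in\mathcal C$, is closed in the compact set $r^{-1}(T(\mathcal C))$. Only finitely many distinct $K_c$ occur, since $K_c$ depends only on the base and colours of $c$. This proves compactness. If $K_{c'}$ meets such a $K_c$, their intersection contains some $c''^\infty$ by Proposition 3.2(a). By (3), $c''$ is a boundary cycle with $c''\to c$ and $c''\to c'$. So $c'\in\mathcal C$.

(iii) *If $U_{\mathcal C}$ lies in a compact invariant set $K\subseteq X$, then it is relatively open in $K$.* Indeed, $T(\mathcal C)\subseteq r(K)$ is finite, and $K$ is a finite union of sets $K_{c'}$. By (ii), each of these lies in $U_{\mathcal C}$ or misses it.

Observation (ii) gives the last assertion of the proposition, and hence injectivity.

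Let $\mathcal C$ be a block, and write $U=U_{\mathcal C}$ and $T=T(\mathcal C)$. Let $X_T$ be the set of paths in $X$ all of whose vertices lie in $T$. It is closed, and hence compact. It is invariant because $s(\lambda)\in T$ implies $r(\lambda)\in T$. It contains $U$, which is relatively open in it by (iii).

Let $c\in\mathcal C$ have base $v$, and choose a transverse set $F$ with $s(F^\perp)\subseteq T$. By Lemma 2.1(b,c), every prefix of a path in $Z(v\setminus F)$ has an extension in $F^\perp$, and so has its source in $T$. Hence
$$c^\infty\in Z(v\setminus F)\subseteq X_T.$$
Thus $c^\infty$ is an interior point of $U$ in $X$. The compact invariant set $U\setminus\operatorname{int}U$ therefore contains no path of the form $c^\infty$, and it is empty by Proposition 3.2(a). So $U$ is open. It is an atom by Proposition 3.2(a) and (i).

Conversely, let $V\subseteq X$ be compact, open and invariant. Let $c^\infty\in V$, and let $\mathcal C$ be the component of $c$. By (i) and (iii), $U_{\mathcal C}$ is an open subset of $V$, and $T(\mathcal C)$ is finite.

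For each $c'\in\mathcal C$, Lemma 3.1 gives $t$ and a transverse set $F$ with $Z(c'^t\setminus F)\subseteq U_{\mathcal C}$. By invariance, $Z(s(\alpha))\subseteq U_{\mathcal C}$ for all $\alpha\in F^\perp$. Hence $s(F^\perp)\subseteq T(\mathcal C)$, and $\mathcal C$ is a block. If $V$ is an atom, then such a $c$ exists by Proposition 3.2(a), and $V=U_{\mathcal C}$. ∎

**Proposition 5.2.** *For every block, $P(U_{\mathcal C})=\operatorname{Per}(\mathcal C)$.*

*Proof.* Write $X_n$ for the set $Y_n$ of Section 4. The set $U_{\mathcal C}\setminus X_n$ is compact and invariant. By Propositions 3.2(a) and 5.1, it is empty exactly when $c^\infty\in X_n$ for all $c\in\mathcal C$. So it suffices to show, for a boundary cycle $c$ at $v$, that
$$c^\infty\in X_n\iff n\in\operatorname{Per}(c).$$

Suppose that $t,\nu,F$ witness $n\in\operatorname{Per}(c)$. By Lemma 2.1(d), the open set $B(c^t,\nu,Z(v\setminus F))$ lies in the isotropy. It contains $(c^\infty,n,c^\infty)$, since $c^\infty\in Z(v\setminus F)$ and $c^tc^\infty=c^\infty$.

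Conversely, suppose that a basic set $B(\mu,\nu,V)$ lies in the isotropy and contains $(c^\infty,n,c^\infty)$. By Lemma 3.1, $\mu V$ contains some $Z(c^t\setminus F)$, with $F$ transverse and $t$ so large that $c^t=\mu\rho$ for some $\rho$. For $y\in Z(v\setminus F)$ we have $\rho y\in V$, so $c^ty=\nu\rho y$. Also $\nu\rho\in v\Lambda v$ and $d(c^t)-d(\nu\rho)=n$. Lemma 2.1(d) gives $n\in\operatorname{Per}(c)$. ∎

**Proof of Theorems A and C.** Let $z_{\mathcal C,n}$ correspond under (2) to the characteristic function of $(U_{\mathcal C})_n$. Theorem A follows from Theorem 4.1(a) and Propositions 5.1 and 5.2.

For countable $\Lambda$, the map (2) extends to a surjection $C^*(\Lambda)\to C_r^*(\mathcal G|_X)$. It is gauge-equivariant and nonzero on the vertex projections, so it is an isomorphism by [RSY, Theorem 4.2]. Now apply Theorem 4.1(c). ∎

**Proposition 5.3 (the basis in terms of generators).** *Let $\mathcal C$ be a block and let $n\in\operatorname{Per}(\mathcal C)$. There are finitely many triples $(\mu_i,\nu_i,F_i)$, with $s(\mu_i)=s(\nu_i)$, $d(\mu_i)-d(\nu_i)=n$ and $F_i\subseteq s(\mu_i)\Lambda$ finite, such that:*

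1. *for $\alpha\in F_i^\perp$, we have $s(\alpha)\in T(\mathcal C)$, and $\mu_i\alpha$ is compatible with $\nu_i\alpha$;*
2. *$\mu_i\alpha\perp\mu_j\beta$ whenever $i\ne j$, $\alpha\in F_i^\perp$ and $\beta\in F_j^\perp$;*
3. *every path with source in $T(\mathcal C)$ is compatible with $\mu_i\alpha$ for some $i$ and some $\alpha\in F_i^\perp$.*

*For every such family,*
$$z_{\mathcal C,n}=\sum_is_{\mu_i}\,q_{F_i}\,s_{\nu_i}^*.$$

*Proof.* Put $U=U_{\mathcal C}$, $V_i=Z(\mu_i\setminus F_i)$ and $B_i=B(\mu_i,\nu_i,Z(s(\mu_i)\setminus F_i))$. A cylinder $Z(\lambda)$ meets $U$ exactly when $s(\lambda)\in T(\mathcal C)$. By Lemma 2.1, every nonempty open subset of $X$ contains a cylinder. For a subset of $V_i$, this cylinder can be taken to be $Z(\mu_i\alpha)$ with $\alpha\in F_i^\perp$.

Apply this to the open sets $V_i\setminus U$, $V_i\cap V_j$ and $U\setminus\bigcup_iV_i$. Together with Lemma 2.1(d), it shows that:

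- condition 1 means $B_i\subseteq U_n$;
- condition 2 means that the $V_i$ are disjoint;
- condition 3 means that the $V_i$ cover $U$.

So the three conditions say exactly that $U_n=\bigsqcup_iB_i$. Such a decomposition exists because $U_n$ is compact open. The formula follows from (2). ∎

**Proof of Corollary B.** The edges of any one colour at any vertex form a finite exhaustive set. Hence $X$ consists of the paths of degree $(\infty,\dots,\infty)$, and the boundary cycles are those with $d(c)\ge\mathbf 1$. Their only transverse set is empty. This gives the descriptions of $\to$ and of the blocks.

Let $\mathcal C$ be a block, $U=U_{\mathcal C}$ and $N=|T(\mathcal C)|$. For $x\in U$, two of the vertices $x(t\mathbf 1)$, $0\le t\le N$, coincide. This produces a boundary cycle based in $T(\mathcal C)$, which therefore belongs to $\mathcal C$. So $x(q)\in H$ for all $q\geq N\mathbf 1$.

If $v\in H$, then $s(v\Lambda)\subseteq H\subseteq T(\mathcal C)$. So every cylinder in $Z(v)$ meets the closed set $U$, and $Z(v)\subseteq U$. Consequently
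$$U=\bigsqcup_{\mu\in\Lambda^qH}Z(\mu)\qquad(q\geq N\mathbf 1).\tag{5}$$

An infinite path is determined by its segments from $t\mathbf 1$ to $(t+1)\mathbf 1$. Hence (1) is equivalent to
$$\sigma^{n^+}y=\sigma^{n^-}y\quad\text{for all }y\in X\text{ with }r(y)\in H.\tag{6}$$

Suppose $n\in\operatorname{Per}(\mathcal C)$. Covering $U_n$ by finitely many basic bisections gives $b\in\mathbb N^k$ with $\sigma^{b+n^+}=\sigma^{b+n^-}$ on $U$. Every vertex of $H$ is the source of a path of degree $b$: take a final segment of a path $c^t\alpha$ with $c\in\mathcal C$ and $t$ large. So every $y$ in (6) lies in $\sigma^b(U)$, and (6) holds.

Conversely, assume (6). Let $\mu\in\Lambda^pH$ and $x=\mu y\in Z(\mu)$. Applying (6) to $\sigma^{N\mathbf 1}x$ gives $\sigma^{p-n^-}x=\sigma^{p-n^+}x$. Thus $\bar\mu$ is defined, and
$$x=\mu(0,p-n^+)\,\sigma^{p-n^-}x=\bar\mu y.$$
Since $d(\bar\mu)=p-n$, equation (5) shows that the open sets $B(\mu,\bar\mu,Z(s(\mu)))$ partition $\{(x,n,x):x\in U\}$. This proves both $n\in\operatorname{Per}(\mathcal C)$ and the formula. ∎

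**Rank one.** For $k=1$, the boundary cycles are the nontrivial closed paths together with the sinks and infinite emitters, in the terminology of [CMMS]. We have $\operatorname{Per}(c)=0$ unless $c$ runs around a simple cycle without exits. In that case $\operatorname{Per}(c)$ is generated by the length of the simple cycle. A block with nonzero period group therefore consists of the closed paths around a single cycle without exits. The $z_{\mathcal C,n}$ are then the basis elements of [CMMS, Theorem 3.11].

**A higher-rank example.** Cycles in one block can have different nonzero period groups. Take vertices $v,w$, loops $a$ at $v$ and $b$ at $w$ of colour 1, and edges $f_i\in v\Lambda w$, for $i\in\mathbb Z$, of colour 2. Impose $af_i=f_{\pi(i)}b$, where $\pi$ is a permutation of $\mathbb Z$.

This 2-graph is finitely aligned. Its boundary cycles are the positive powers of $a$ and $b$, and they form one block. Directly from the definition,
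$$\operatorname{Per}(b^t)=\mathbb Z\times0,\qquad \operatorname{Per}(a^t)=\{(n,0):\pi^n\text{ moves finitely many points}\}.$$
So the centre is $R[2\mathbb Z]$ if $\pi$ is a fixed-point-free involution, and is $R$ if $\pi(i)=i+1$. In both cases every boundary path has isotropy group $\mathbb Z\times0$.

## 6. Undecidability

A *reversible cellular automaton* is a shift-commuting homeomorphism $\varphi$ of $S^{\mathbb Z}$, with $S$ finite, specified by a local rule. We use the following result.

**Theorem (Kari and Ollinger [KO]).** *It is undecidable whether a given one-dimensional reversible cellular automaton has finite order.*

Finite order is equivalent to periodicity of every configuration under $\varphi$, as one sees from a configuration with dense shift orbit.

For a permutation $g$ of $A\times A$, let $g_0$ be the bijection of $A^{\mathbb Z}$ that applies $g$ to all coordinate pairs $(2i,2i+1)$. Let $g_1$ apply it to all pairs $(2i-1,2i)$.

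By Corollary B, $\Lambda_\theta$ has exactly one block. Denote its period group by $P_\theta$.

**Lemma 6.1.** $P_\theta=\{(l,-l):(\theta_1\theta_0)^l=\mathrm{id}\}$.

*Proof.* By (6), $n\in P_\theta$ if and only if $\sigma^{n^+}=\sigma^{n^-}$ on $X$. Since $\sigma^q$ is $m^{q_1+q_2}$-to-one and $m\ge2$, this forces $n_1+n_2=0$.

Let $\Delta$ be the two-sided path space [KP2]. It consists of the degree-preserving functors from $\{(p,q)\in\mathbb Z^2\times\mathbb Z^2:p\le q\}$ to $\Lambda_\theta$, and carries shifts $\sigma^n$ for $n\in\mathbb Z^2$.

Define $\Phi:\Delta\to Q^{\mathbb Z}$ by reading edge labels along a staircase. Coordinate $2i$ is the label of the edge from $(i,i)$ to $(i+1,i)$. Coordinate $2i+1$ is the label of the edge from $(i+1,i)$ to $(i+1,i+1)$. By unique factorisation, $\Phi$ is a bijection.

In particular, every finite path occurs in a two-sided path. Condition (1), shifted along the diagonal, now says that $n\in P_\theta$ if and only if $\sigma^n=\mathrm{id}$ on $\Delta$.

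The sequence $\theta_0\Phi(x)$ lists the labels along the staircase through $(i,i)$, $(i,i+1)$, $(i+1,i+1)$. Its coordinates $2i-1$ and $2i$ describe the path
$$(i-1,i),\quad(i,i),\quad(i,i+1).$$
Applying $\theta_1$ replaces them by the labels along
$$(i-1,i),\quad(i-1,i+1),\quad(i,i+1).$$
The result is the original staircase translated by $(-1,1)$, with the same indexing. Hence $\theta_1\theta_0\Phi=\Phi\sigma^{(-1,1)}$, and the lemma follows. ∎

**Lemma 6.2.** *From a reversible cellular automaton $\varphi$ on $S^{\mathbb Z}$, with $|S|\geq2$, one can compute $(Q,\theta)$ such that $\theta_1\theta_0$ and $\varphi$ have the same finite or infinite order.*

*Proof.* The first step is a block representation in the sense of Kari [Ka], obtained from conjugated swaps as in [AN].

*Step 1: two layers with different permutations.* Find the local rule of $\varphi^{-1}$ by exhaustive search, and let $\rho\geq1$ be a common radius for $\varphi$ and $\varphi^{-1}$.

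For $D\subseteq\mathbb Z$, let $\tau_D$ act on $S^{\mathbb Z}\times S^{\mathbb Z}$ by exchanging the two sequences at the positions in $D$. Put
$$\kappa_D=(\varphi^{-1}\times\mathrm{id})\,\tau_D\,(\varphi\times\mathrm{id}).$$
For disjoint $D,D'$ we have $\kappa_D\kappa_{D'}=\kappa_{D\cup D'}$. Also $\tau_{\mathbb Z}\kappa_{\mathbb Z}=\varphi\times\varphi^{-1}$. The map $\kappa_D$ changes only positions within distance $\rho$ of $D$, and the new values depend only on positions within distance $3\rho$ of $D$.

Let $L=6\rho$ and $A=(S\times S)^L$. Group the positions into the intervals $[jL,(j+1)L)$, so that $S^{\mathbb Z}\times S^{\mathbb Z}=A^{\mathbb Z}$. Put
$$D_j=[jL+3\rho,\ jL+9\rho).$$
These intervals partition $\mathbb Z$, and the $3\rho$-neighbourhood of $D_j$ is $[jL,(j+2)L)$. So $\kappa_{D_j}$ applies a permutation $g$ of $A\times A$ to the coordinates $(j,j+1)$ and fixes all other coordinates. The permutation $g$ is computable and independent of $j$.

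Take products over even $j$ and over odd $j$, and pass to the limit using continuity of $\varphi^{\pm1}$. This gives $\kappa_{\mathbb Z}=g_1g_0$. Let $h$ be $g$ followed by the exchange of the two $S$-entries at all $2L$ positions. Then
$$h_1g_0=\tau_{\mathbb Z}\,g_1g_0=\varphi\times\varphi^{-1}.$$

*Step 2: the same permutation in both layers.* Let $Q=A\times A$. Define
$$\theta\big((a,a'),(b,b')\big)=\big((u',u),(w',w)\big),\quad\text{where }(u,w)=g(a,b),\ (u',w')=h(a',b').$$
This is a permutation of $Q\times Q$. On $Q^{\mathbb Z}=A^{\mathbb Z}\times A^{\mathbb Z}$ we have $\theta_\epsilon(\xi,\eta)=(h_\epsilon\eta,g_\epsilon\xi)$ for $\epsilon=0,1$. Hence
$$\theta_1\theta_0=(h_1g_0)\times(g_1h_0).$$
The shift of $A^{\mathbb Z}$ conjugates $g_1h_0$ to $g_0h_1$, and $g_0h_1=g_0(h_1g_0)g_0^{-1}$. Both factors are therefore conjugate to $\varphi\times\varphi^{-1}$, which has the same order as $\varphi$. ∎

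**Proof of Theorem D.** By Lemmas 6.1 and 6.2 and the Kari–Ollinger theorem, it is undecidable whether $P_\theta=0$. We show that each of the five conditions is equivalent to $P_\theta=0$.

For condition 1, this is Theorem A.

A one-vertex graph is aperiodic exactly when $\sigma^p\ne\sigma^q$ on $X$ for all $p\ne q$ [RS, Lemma 3.2]. The shifts are surjective, so (6) shows that this means $P_\theta=0$.

For row-finite graphs without sources, simplicity of either $\mathrm{KP}_{\mathbb F}(\Lambda)$ or $C^*(\Lambda)$ is equivalent to aperiodicity together with cofinality [ACHR, Theorem 6.1; RS, Theorem 3.1]. One-vertex graphs are cofinal, so conditions 2, 3 and 4 are equivalent.

Condition 5 implies condition 4. Conversely, suppose $\Lambda_\theta$ is aperiodic. Then $C^*(\Lambda_\theta)$ is unital, separable, simple, purely infinite and nuclear, and satisfies the UCT [KP1, Theorem 5.5; Si, Proposition 8.8]. Both coordinate matrices of $\Lambda_\theta$ equal $(m)$. Evans' formulas [Ev, Proposition 3.16 and Corollary 5.1] therefore give
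$$(K_0,[1],K_1)\cong\big(\mathbb Z/(m-1),\ 1,\ \mathbb Z/(m-1)\big),$$
independently of $\theta$. By the Kirchberg–Phillips theorem [Ph], all these simple algebras with the same $m$ are isomorphic. The choice $\theta(a,b)=(b,a)$ gives $\mathcal O_m\otimes\mathcal O_m$, so condition 5 holds.

Finally, a nonzero $P_\theta$ has the form $\mathbb Z(\ell,-\ell)$ by Lemma 6.1. Membership of a given vector in $P_\theta$ is decidable by (1). A computable bound on $\ell$ would thus decide whether $P_\theta=0$, so no such bound exists. ∎

## References

[AA] A. Alahmadi, H. Alsulami, *Centers of Cuntz–Krieger C\*-algebras*, J. Algebra Appl. 16 (2017).

[ACHR] G. Aranda Pino, J. Clark, A. an Huef, I. Raeburn, *Kumjian–Pask algebras of higher-rank graphs*, Trans. Amer. Math. Soc. 365 (2013).

[AN] P. Arrighi, V. Nesme, *A simple block representation of reversible cellular automata with time-symmetry*, Proceedings of AUTOMATA 2011.

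[BH] J. H. Brown, A. an Huef, *Centers of algebras associated to higher-rank graphs*, Rev. Mat. Iberoam. 30 (2014).

[CMMS] L. O. Clark, D. Martín Barquero, C. Martín González, M. Siles Molina, *Using the Steinberg algebra model to determine the center of any Leavitt path algebra*, arXiv:1604.01079.

[CMMSS] M. G. Corrales García, D. Martín Barquero, C. Martín González, M. Siles Molina, J. F. Solanilla Hernández, *Extreme cycles. The center of a Leavitt path algebra*, arXiv:1307.5252.

[CP] L. O. Clark, Y. E. P. Pangalela, *Kumjian–Pask algebras of finitely aligned higher-rank graphs*, J. Algebra 482 (2017).

[DY1] K. R. Davidson, D. Yang, *Periodicity in rank 2 graph algebras*, Canad. J. Math. 61 (2009).

[DY2] K. R. Davidson, D. Yang, *Representations of higher rank graph algebras*, New York J. Math. 15 (2009).

[Ev] D. G. Evans, *On the K-theory of higher rank graph C\*-algebras*, New York J. Math. 14 (2008).

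[FMY] C. Farthing, P. S. Muhly, T. Yeend, *Higher-rank graph C\*-algebras: an inverse semigroup and groupoid approach*, Semigroup Forum 71 (2005).

[HLRS] A. an Huef, M. Laca, I. Raeburn, A. Sims, *KMS states on the C\*-algebra of a higher-rank graph and periodicity in the path space*, J. Funct. Anal. 268 (2015).

[Ka] J. Kari, *Representation of reversible cellular automata with block permutations*, Math. Systems Theory 29 (1996).

[KO] J. Kari, N. Ollinger, *Periodicity and immortality in reversible computing*, MFCS 2008, Lecture Notes in Comput. Sci. 5162.

[KP1] A. Kumjian, D. Pask, *Higher rank graph C\*-algebras*, New York J. Math. 6 (2000).

[KP2] A. Kumjian, D. Pask, *Actions of $\mathbb Z^k$ associated to higher rank graphs*, Ergodic Theory Dynam. Systems 23 (2003).

[Ph] N. C. Phillips, *A classification theorem for nuclear purely infinite simple C\*-algebras*, Doc. Math. 5 (2000).

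[Re] J. Renault, *A groupoid approach to C\*-algebras*, Lecture Notes in Math. 793, Springer, 1980.

[RS] D. I. Robertson, A. Sims, *Simplicity of C\*-algebras associated to higher-rank graphs*, Bull. Lond. Math. Soc. 39 (2007).

[RSY] I. Raeburn, A. Sims, T. Yeend, *The C\*-algebras of finitely aligned higher-rank graphs*, J. Funct. Anal. 213 (2004).

[Si] A. Sims, *Gauge-invariant ideals in the C\*-algebras of finitely aligned higher-rank graphs*, Canad. J. Math. 58 (2006).

[St] B. Steinberg, *A groupoid approach to discrete inverse semigroup algebras*, Adv. Math. 223 (2010).

[Ya] D. Yang, *Periodic higher rank graphs revisited*, arXiv:1403.6848.

[Ye] T. Yeend, *Groupoid models for the C\*-algebras of topological higher-rank graphs*, J. Operator Theory 57 (2007).
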